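\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\tL}{\tilde L}
\newcommand{\Mg}{(\CC^{n\times n})^g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Pencil ball maps and norming vectors]
{Noncommutative pencil ball maps via norming vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A56, 46L07; Secondary 15A60, 46L52}
\keywords{noncommutative analytic function, pencil ball, spectraball,
complete isometry, norming vector}

\begin{document}

\begin{abstract}
Helton, Klep and McCullough proved that a noncommutative analytic map from
a pencil ball to a matrix ball which preserves the origin and the boundary
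has the minimal defining pencil of its domain as a direct summand. Their
argument rests on the theory of injective envelopes. We give a short,
self-contained proof that uses only linear algebra, the finite dimensional
Hahn--Banach theorem and Parseval's identity. The key step is a perturbation
argument: if a polynomial annihilates the vectors at which a pencil attains
its norm, then the pencil can be restricted to the kernel of any coefficient
of that polynomial without changing its ball. The linear and the higher
order terms of the map are then controlled by one inequality.
\end{abstract}

\maketitle

\section{Introduction}

Fix $g\ge1$ and noncommuting variables $x=(x_1,\dots,x_g)$. By a
{\bf pencil} of size $d'\times d$ we always mean a homogeneous linear one,
\[
 L(x)=\sum_{j=1}^g A_jx_j,\qquad A_j\in\CC^{d'\times d}.
\]
Its value at $X\in\Mg$ is $L(X)=\sum A_j\otimes X_j$. The tuples $X$, of all
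sizes $n$, with $\|L(X)\|<1$ form the {\bf pencil ball} $\cB_L$, and those
with $\|L(X)\|=1$ form its {\bf boundary} $\partial\cB_L$.

The subject of this note is the classification, due to Helton, Klep and
McCullough \cite{HKM11}, of the boundary preserving analytic maps on
$\cB_L$. We first recall their definitions and their theorem, and then
compare the proof given here with earlier work.

\subsection{Formal Power Series}
Consider a formal power series
\[
 f=\sum_w f_w\,w=\sum_{m=0}^\infty f^{(m)},\qquad
 f_w\in\CC^{\ell'\times\ell},
\]
where $w$ runs over the words in $x$ and $f^{(m)}$ collects the words of
length $m$. Put $f^{(m)}(X)=\sum_{|w|=m}f_w\otimes w(X)$. We call $f$
{\bf analytic} on $\cB_L$ when $f(X)=\sum_m f^{(m)}(X)$ converges at each
$X\in\cB_L$, and {\bf contraction-valued} when in addition $\|f(X)\|\le1$
there. For such an $f$ and $X\in\partial\cB_L$, the function
$z\mapsto f(zX)$ is bounded and analytic in the unit disc, so it has radial
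limits almost everywhere on the circle. If for every $X\in\partial\cB_L$
these limits have norm one almost everywhere, $f$ is a
{\bf pencil ball map}.

\subsection{The Main Result}
A pencil $L$ is {\bf nondegenerate} if $L(X)\ne0$ whenever $X\neq0$. Two
pencils $L$ and $M$ are {\bf equivalent} if $\|L(X)\|=\|M(X)\|$ for all $X$,
that is, if $\cB_L=\cB_M$. A nondegenerate $d'\times d$ pencil is
{\bf minimal dimensional}, or {\bf minimal} for short, if no equivalent
pencil has size $e'\times e$ with $e'e<d'd$.

\begin{theorem}[{\cite[Theorem 1.3]{HKM11}}]\label{thm:main}
Let $L$ be a nondegenerate pencil and let $\tL$, of size $d'\times d$, be a
minimal pencil equivalent to $L$. Every $\ell'\times\ell$ pencil ball map
$f$ on $\cB_L$ with $f(0)=0$ has the form
\begin{equation}\label{eq:main}
 f(x)=U\begin{pmatrix}\tL(x)&0\\0&\tilde f(x)\end{pmatrix}V^*,
\end{equation}
where $U\in\CC^{\ell'\times\ell'}$ and $V\in\CC^{\ell\times\ell}$ are unitary
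and $\tilde f$ is analytic and contraction-valued on $\cB_L$. The size of
$\tilde f$ is $(\ell'-d')\times(\ell-d)$, and either number may be zero.
\end{theorem}

\subsection{Related work}
The theorem is not new, and neither is the statement of our main tool,
Proposition \ref{prop:null}. The contribution of this note is a direct proof
of that proposition from the definition of minimality, and the derivation of
the whole theorem from it. None of the results below is used in the proofs.

\begin{enumerate}[\rm (a)]
\item
The proof in \cite{HKM11} first determines the linear term of $f$. For this
it computes the injective envelope of the range of $L$, using Arveson's
extension theorem, the theorems of Stinespring and Choi--Effros, and the
description in \cite{HKMS} of complete isometries on a full matrix space.
The higher order terms are then isolated by evaluating $f$ at nilpotent
tuples. Our Lemma \ref{lem:linear} is taken from the proof of
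\cite[Lemma 5.4]{HKM11}, and the tuples \eqref{eq:T} are a variant of the
weighted shifts in \cite[Section 5.2]{HKM11}.

\item
For linear $f$, the theorem is a rectangular form of the linear
Gleichstellensatz \cite{HKM13,Zal}, which is closely tied to Arveson's
classification of operator systems of matrices \cite{Arv}. Kriel \cite{Kri}
gave two more elementary proofs of the Gleichstellensatz within the theory
of matrix convex sets, and Farenick \cite{Far} gave a self-contained proof
of Arveson's theorem for irreducible matrices. These results do not address
the nonlinear terms.

\item
The closest work is that of Helton, Klep, McCullough and Vol\v ci\v c
\cite{HKMV}. Proposition \ref{prop:null} is the homogeneous case of their
Nullstellensatz \cite[Proposition 1.7]{HKMV}, and they too apply it to
obtain a conclusion of Schwarz lemma type, as we do in Lemma
\ref{lem:split}. Their proof of the Nullstellensatz depends on
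\cite[Theorem 1.6]{HKMV}, which comes from a detailed study of the boundary
points where the largest singular value of $L(X)$ is simple. The most direct
route to Theorem \ref{thm:main} that we can see in the literature combines
this Nullstellensatz with the Gleichstellensatz. Here the first is proved in
half a page, and what is needed of the second is deduced from it.

\item
The passage from a linear functional to a dilation in Lemma
\ref{lem:compress} is a standard device of operator space theory; see
\cite[Chapter 6]{Pau} and \cite[Section 2.3]{ER}. Lemma \ref{lem:schur} is
the usual Schur's lemma argument for multiplicity free representations.
\end{enumerate}

\subsection{The Linear Term}
The boundary condition and the normalization $f(0)=0$ serve only to show
that the pencil $f^{(1)}$ is equivalent to $L$. What we prove is therefore
the following slightly stronger statement.

\begin{theorem}\label{thm:general}
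Let $L$ and $\tL$ be as in Theorem {\rm\ref{thm:main}}. If $f$ is analytic
and contraction-valued on $\cB_L$ and $f^{(1)}$ is equivalent to $L$, then
$f$ has the form \eqref{eq:main}.
\end{theorem}

The case of linear $f$ is the description of complete isometries in
\cite[Theorem 1.5]{HKM11}. It needs no separate treatment.

\subsection{Reader's Guide}
Section \ref{sec:prelim} fixes terminology. Section \ref{sec:norming}
contains the perturbation argument. In Section \ref{sec:summands} we find
$\tL$ as a compression of a direct sum of copies of $f^{(1)}$, show that
this compression splits off from the corresponding direct sum of copies of
$f$, and reduce the number of copies to one. The two theorems follow in
Section \ref{sec:main}. Section \ref{sec:more} records some by-products.

\section{Preliminaries}\label{sec:prelim}

Identities between power series are meant coefficientwise. We write $e_a$
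for standard basis vectors and $E_{a,b}=e_ae_b^*$ for matrix units. The
direct sum of $N$ copies of $f$ is $I_N\otimes f$.

\subsection{Compressions and summands}
A pencil $L$ is a {\bf compression} of a pencil $M$ if $L=U^*MV$ for some
isometries $U,V$. It is a {\bf summand} of a series $f$ if there are
isometries $U,V$ with
\begin{equation}\label{eq:summand}
 fV=UL,\qquad U^*f=LV^*.
\end{equation}

\subsection{Adjoints}
Let $f^\sharp$ be the series obtained from $f$ by reversing each word and
taking the adjoint of each coefficient. With $X^*=(X_1^*,\dots,X_g^*)$ we
have $f^\sharp(X^*)=f(X)^*$. Hence $L^\sharp$ is minimal if $L$ is, and
$f^\sharp$ is analytic and contraction-valued on $\cB_{L^\sharp}$ if $f$ is
so on $\cB_L$.

\subsection{Norming pairs}
A {\bf norming pair} $(X,v)$ for a $d'\times d$ pencil $L$ consists of
$X\in\Mg$, for some $n$, and $v\in\CC^d\otimes\CC^n$ such that
\[
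 \|L(X)\|=\|L(X)v\|=\|v\|=1.
\]
The {\bf coordinates} of $v=\sum_a v_a\otimes e_a$ are the vectors
$v_a\in\CC^d$. We shall use the case of equality in the Cauchy--Schwarz
inequality: for a contraction $Z$ and unit vectors $v,u$,
\begin{equation}\label{eq:CS}
 \ip{Zv}{u}=1\iff Zv=u\iff Z^*u=v.
\end{equation}

\section{The Norming Pairs of a Minimal Pencil}\label{sec:norming}

In this section and the next, $L=\sum A_jx_j$ is a minimal pencil of size
$d'\times d$.

\begin{proposition}\label{prop:null}
Let $p=\sum_{|w|=m}p_ww$ be a homogeneous matrix polynomial of degree
$m\ge0$ with $d$ columns. If $p(X)v=0$ for every norming pair $(X,v)$ for
$L$, then $p=0$.
\end{proposition}

\begin{proof}
Fix a word $w=x_{i_m}\cdots x_{i_1}$, let $K=\ker p_w\subseteq\CC^d$, and let
$L_K=\sum (A_j|_K)x_j$. We show that $L_K$ is equivalent to $L$. Minimality
then forces $K=\CC^d$, that is, $p_w=0$.

Let $0\ne X\in\Mg$, and let $t>0$ satisfy $t\max_j\|A_j\|<\|L(X)\|$. Index
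the basis of $\CC^{m+2}$ by $0,\dots,m+1$ and define a tuple $T$ on
$\CC^n\otimes\CC^{m+2}$ by
\begin{equation}\label{eq:T}
 T_j=X_j\otimes E_{m+1,0}
 +t\sum_{\substack{1\le s\le m\\ i_s=j}}I_n\otimes E_{s,s-1}.
\end{equation}
Then
\[
 L(T)=L(X)\otimes E_{m+1,0}
 +t\sum_{s=1}^m A_{i_s}\otimes I_n\otimes E_{s,s-1}.
\]
For instance, when $m=2$,
\[
 L(T)=\begin{pmatrix}
 0&0&0&0\\
 tA_{i_1}\otimes I&0&0&0\\
 0&tA_{i_2}\otimes I&0&0\\
 L(X)&0&0&0
 \end{pmatrix}.
\]
Each block row of $L(T)$ has at most one nonzero entry, so $L(T)^*L(T)$ is
block diagonal. Its block of index $0$ has norm at least $\|L(X)\|^2$, and
the other blocks have smaller norm by the choice of $t$. Hence $L(T)$
attains its norm at a unit vector of the form $v\otimes e_0$, with
$v\in\CC^d\otimes\CC^n$. Since $(T/\|L(T)\|,\,v\otimes e_0)$ is a norming
pair and $p$ is homogeneous,
\[
 p(T)(v\otimes e_0)=0.
\]

The matrix units in \eqref{eq:T} lead from $e_0$ to $e_m$ only along
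$e_0\to e_1\to\dots\to e_m$, and the $s$-th step occurs only in $T_{i_s}$.
So the $(m,0)$ block of $p(T)$ is $t^mp_w\otimes I_n$. Thus
$(p_w\otimes I_n)v=0$, which says that $v\in K\otimes\CC^n$. Consequently
\[
 \|L_K(T)\|=\|L(T)\|.
\]
Letting $t\to0$ gives $\|L_K(X)\|=\|L(X)\|$.
\end{proof}

\begin{corollary}\label{cor:full}
There is a norming pair $(X,v)$ for $L$ such that the coordinates of $v$
span $\CC^d$ and the coordinates of $L(X)v$ span $\CC^{d'}$.
\end{corollary}

\begin{proof}
If $y\in\CC^d$ is orthogonal to the coordinates of $v$ for every norming
pair $(X,v)$, then Proposition \ref{prop:null}, applied to the constant
$p=y^*$, gives $y=0$. So these coordinates together span $\CC^d$. By
\eqref{eq:CS}, the norming pairs for $L^\sharp$ are exactly the pairs
$(X^*,L(X)v)$ with $(X,v)$ norming for $L$. Hence the coordinates of the
vectors $L(X)v$ together span $\CC^{d'}$. Finitely many pairs $(X^k,v^k)$,
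$1\le k\le r$, suffice for both purposes. Take $X=\bigoplus X^k$ and
$v=r^{-1/2}\bigoplus v^k$.
\end{proof}

\section{From Equivalence to Direct Summands}\label{sec:summands}

\begin{lemma}\label{lem:compress}
If the pencil $M$ is equivalent to $L$, then $L$ is a compression of
$I_N\otimes M$ for some $N$.
\end{lemma}

\begin{proof}
Take $(X,v)$ from Corollary \ref{cor:full}, with $X\in\Mg$, and put
$u=L(X)v$. Since $\|M(Y)\|=\|L(Y)\|$, the rule $M(Y)\mapsto\ip{L(Y)v}{u}$
defines a linear functional of norm one on $\{M(Y):Y\in\Mg\}$. Extend it, by
Hahn--Banach, to a functional of norm one on all matrices $Z$ of the size of
$M(X)$. The extension is $Z\mapsto\operatorname{tr}(ZG)$ for a matrix $G$ of
trace norm one. Let $G=\sum_{k=1}^Ns_k\xi_k\eta_k^*$ be a singular value
decomposition. Then $v'=\bigoplus\sqrt{s_k}\,\xi_k$ and
$u'=\bigoplus\sqrt{s_k}\,\eta_k$ are unit vectors, and with
$M'=I_N\otimes M=\sum B_jx_j$,
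\begin{equation}\label{eq:HB}
 \ip{L(Y)v}{u}=\ip{M'(Y)v'}{u'}\qquad\text{for all }Y\in\Mg.
\end{equation}
At $Y=X$ both sides equal $1$, so \eqref{eq:CS} gives
\[
 L(X)v=u,\quad L(X)^*u=v,\qquad M'(X)v'=u',\quad M'(X)^*u'=v'.
\]

Now substitute in \eqref{eq:HB} the tuple $(X_jE_{a,b})_j$, the tuple
$(E_{a,b}X_j)_j$, and the tuple with $E_{a,b}$ in place $j$ and zeros
elsewhere. In terms of coordinates, the three results are
\[
 \ip{v_b}{v_a}=\ip{v'_b}{v'_a},\qquad
 \ip{u_b}{u_a}=\ip{u'_b}{u'_a},\qquad
 \ip{A_jv_b}{u_a}=\ip{B_jv'_b}{u'_a}.
\]
The $v_a$ span $\CC^d$ and the $u_a$ span $\CC^{d'}$. So the first two
identities show that $Vv_a=v'_a$ and $Uu_a=u'_a$ define isometries on these
spaces, and the third says that $A_j=U^*B_jV$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $F$ be analytic and contraction-valued on $\cB_L$. If $L$ is a
compression of $F^{(1)}$, then $L$ is a summand of $F$.
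\end{lemma}

\begin{proof}
Let $L=U^*F^{(1)}V$ with $U,V$ isometries, and put $p=FV-UL$. Note that
$U^*p^{(1)}=0$. For a norming pair $(X,v)$, the vector-valued function
\[
 F(zX)(V\otimes I)v=z\,(U\otimes I)L(X)v+\sum_{m=0}^\infty z^m\,p^{(m)}(X)v
\]
has norm at most one for $|z|<1$. The vector $(U\otimes I)L(X)v$ has norm
one and is orthogonal to $p^{(1)}(X)v$. Parseval's identity on the circle
$|z|=r$, with $r\to1$, therefore yields
\[
 1+\sum_{m=0}^\infty\|p^{(m)}(X)v\|^2\le1.
\]
By Proposition \ref{prop:null} every $p^{(m)}$ is zero, so $FV=UL$. The same
argument applied to $L^\sharp=V^*(F^\sharp)^{(1)}U$ gives
$F^\sharp U=VL^\sharp$, that is, $U^*F=LV^*$.
\end{proof}

\begin{lemma}\label{lem:schur}
If $L$ is a summand of $I_N\otimes f$, then $L$ is a summand of $f$.
\end{lemma}

\begin{proof}
Call a block diagonal matrix $U\oplus V$ an \emph{intertwiner} from a series
$h$ to a series $h'$ if $h'V=Uh$ and $U^*h'=hV^*$. Linear combinations,
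composites and adjoints of intertwiners are intertwiners. Splitting the
isometries in the hypothesis into $N$ blocks gives intertwiners
$W_1,\dots,W_N$ from $L$ to $f$ with $\sum W_k^*W_k=I$. We need a single
isometric one.

The intertwiners from $L$ to itself form a unital $*$-algebra $\cC$ of
matrices. Write $I=P_1+\dots+P_r$ with $P_i$ mutually orthogonal minimal
projections of $\cC$, so that $P_i\cC P_i=\CC P_i$. Let
$L=L_1\oplus\dots\oplus L_r$ be the corresponding decomposition. We claim
that $P_i\cC P_j=0$ for $i\ne j$. Otherwise an element $R$ of norm one in
this space satisfies $R^*R=P_j$ and $RR^*=P_i$, so $L_i$ and $L_j$ agree up
to unitary factors. Deleting $L_j$ then leaves a smaller pencil equivalent
to $L$, contrary to minimality.

For each $i$ choose $k$ with $W_kP_i\ne0$ and put $S_i=W_kP_i/\|W_kP_i\|$.
Since $S_i^*S_j\in P_i\cC P_j$, we have $S_i^*S_i=P_i$, and $S_i^*S_j=0$ for
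$i\ne j$. Thus $S_1+\dots+S_r$ is an isometric intertwiner from $L$ to $f$.
\end{proof}

\section{The Main Results}\label{sec:main}

\begin{proof}[Proof of Theorem {\rm\ref{thm:general}}]
Since $\cB_L=\cB_{\tL}$, we may assume $L=\tL$. By Lemma
\ref{lem:compress}, $L$ is a compression of $I_N\otimes f^{(1)}$ for some
$N$. By Lemma \ref{lem:split} it is a summand of $I_N\otimes f$, and by Lemma
\ref{lem:schur} it is a summand of $f$. Complete the isometries $U,V$ in
\eqref{eq:summand} to unitaries $(U\ \ U_0)$ and $(V\ \ V_0)$. Then
\[
 \begin{pmatrix}U&U_0\end{pmatrix}^*f\begin{pmatrix}V&V_0\end{pmatrix}
 =\begin{pmatrix}L&0\\0&U_0^*fV_0\end{pmatrix},
\]
and $\tilde f=U_0^*fV_0$ is analytic and contraction-valued because $f$ is.
\end{proof}

\begin{lemma}\label{lem:linear}
If $L$ is nondegenerate and $f$ is a pencil ball map on $\cB_L$ with
$f(0)=0$, then $f^{(1)}$ is equivalent to $L$.
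\end{lemma}

\begin{proof}
If $X\in\partial\cB_L$, then also
$T=\left(\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\right)\in\partial\cB_L$.
Words of length at least two vanish at $T$, so
\[
 f(zT)=z\begin{pmatrix}0&f^{(1)}(X)\\0&0\end{pmatrix}.
\]
The boundary condition gives $\|f^{(1)}(X)\|=1=\|L(X)\|$. By nondegeneracy,
every nonzero tuple is a positive multiple of a point of $\partial\cB_L$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Combine Lemma \ref{lem:linear} with Theorem \ref{thm:general}.
\end{proof}

\section{More generality}\label{sec:more}

\subsection{The converse}
Suppose $f$ has the form \eqref{eq:main} and $X\in\partial\cB_L$. Then
$|z|\le\|f(zX)\|\le1$ for $|z|<1$, so $f$ is a pencil ball map. Moreover
$1=\|\tL(X)\|\le\|f^{(1)}(X)\|\le1$, the last step by Cauchy's estimate.
Hence the hypothesis of Theorem \ref{thm:general} characterizes the maps
\eqref{eq:main}, whether or not they vanish at the origin.

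\subsection{Other notions of minimality}
Minimality was used only to rule out restricting $L$ or $L^\sharp$ to a
proper subspace (Proposition \ref{prop:null}) and deleting a summand (Lemma
\ref{lem:schur}). The proofs therefore apply to any nondegenerate pencil
that is not equivalent to a compression of itself of smaller size. This is
the analog for pencil balls of the fully compressed tuples of \cite{Pas,DP}.
By Theorem \ref{thm:general} for linear $f$, such a pencil is a summand of
every pencil equivalent to it. So it minimizes the number of rows and the
number of columns simultaneously, and its ball determines it up to unitary
factors.

\subsection{Inhomogeneous polynomials}
If $(X,v)$ is a norming pair, then so is $(zX,v)$ for $|z|=1$. Hence a
polynomial that annihilates all norming pairs has homogeneous components
that do the same. Proposition \ref{prop:null} thus holds for every matrix
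polynomial with $d$ columns, as in \cite[Proposition 1.7]{HKMV}.

\end{document}
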